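\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal O}
\newcommand\K{\mathcal K}
\newcommand\HH{\mathcal H}
\newcommand\CH{\widehat{CH}}
\newcommand\dg{\widehat{\deg}\,}
\newcommand\ch{\widehat{c}_1}
\newcommand\pr{\operatorname{pr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\w{\wedge}
\newcommand\eps{\epsilon}

\title{The Arithmetic Standard Conjectures\\ for Toric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\begin{abstract}{We prove that a toric fibration inherits the arithmetic hard
Lefschetz and Hodge index conjectures of Gillet and Soul\'e \cite{GS_standard}
from its base, under a finiteness condition on the base and for metrics which
are torus-invariant along the fibers. If the base has absolute dimension at
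most $3$, this gives both conjectures modulo numerical equivalence,
unconditionally and in all codimensions. Over an arithmetic surface, the
conjectures are obtained in their original form.}
\end{abstract}

\section{Formulations}

{\bf 1.1. The conjectures.} An {\em arithmetic variety} is an integral regular
scheme $X$, projective and flat over $\Z$. Let $d$ be its absolute dimension.
Denote by $A^p(X)$ the space of real smooth $(p,p)$-forms on $X(\C)$ on which
complex conjugation acts by $(-1)^p$. Denote by $CH^p(X)$ and $\CH^p(X)$ the
ordinary and the arithmetic Chow groups with real coefficients
\cite{GS_intersection, GS_standard}. The graded algebra $\CH^*(X)$ comes with
the maps
\[ a: A^{p-1}(X)\to \CH^p(X),\ \ \ \omega: \CH^p(X)\to A^p(X),\ \ \
\dg: \CH^d(X)\to \R .\]
The closed form $\omega(x)$ is the {\em curvature} of $x$. Classes of zero
curvature are called {\em flat}.

A Hermitian line bundle $\bar L$ on $X$ is {\em arithmetically ample} if $L$ is
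ample, its curvature is a K\"ahler form, and every horizontal integral closed
subscheme has positive height with respect to $\bar L$.

{\tt Conjecture.} {\em Let $\bar L$ be arithmetically ample,
$\ell=\ch(\bar L)$, and $2p\leq d$.

(i) The multiplication $\ell^{d-2p}:\CH^p(X)\to \CH^{d-p}(X)$ is bijective.

(ii) If $0\neq x\in \CH^p(X)$ is {\bf \em primitive}, i.e. $\ell^{d-2p+1}x=0$,
then}
\[ (-1)^p\, \dg (\ell^{d-2p}x^2)>0 .\]

Gillet and Soul\'e \cite{GS_standard} asked only that every ample line bundle
carry some positive metric with these properties. The sharper form stated here
is the one considered by Moriwaki \cite{Moriwaki}, who proved (ii) for $p=1$.
For $d=2$ the conjecture follows from the theorem of Faltings \cite{Faltings}
and Hriljac \cite{Hriljac}. In higher codimension, it was proved for projective
spaces by K\"unnemann \cite{Kunnemann}, for cellular schemes after rescaling
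the metric by K\"unnemann and Maillot \cite{KM}, and for Grassmannians of lines
with their standard metric by Kresch and Tamvakis \cite{KT}. Its relations to
the conjectures of Grothendieck and Beilinson are studied in
\cite{Takeda, Zhang_standard}.

A class $x$ is {\em numerically trivial} if $\dg(xy)=0$ for all $y$ of the
complementary degree. Let $N^*(X)$ be the quotient of $\CH^*(X)$ by such
classes. We call $\ell\in \CH^1(X)$ {\em standard} if $\omega(\ell)$ is a
K\"ahler form, and (i) and (ii) hold for all $p\leq d/2$ with $N^*(X)$ in place
of $\CH^*(X)$. Thus the Conjecture asserts two things: that $\ell$ is standard,
and that $\CH^*(X)=N^*(X)$.

Curvature is well defined on $N^*(X)$ (see 2.1). We say that $X$ is
{\em numerically finite} if the flat classes in $N^*(X)$ form a
finite-dimensional space. This holds whenever $CH^*(X)$ is finite-dimensional,
as is expected for every $X$.

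{\bf 1.2. Toric fibrations.} Let $F$ be a smooth projective toric scheme over
$\Z$ with the split torus $T={\mathbb G}_m^f$. A collection of $f$ line bundles
on an arithmetic variety $B$ defines a $T$-torsor. The associated bundle
$\pi: X\to B$ with the fiber $F$ is a {\em toric fibration}. Its total space is
an arithmetic variety of dimension $\dim B+f$. We put no restriction on the
reductions of $B$ modulo primes.

Each fixed point of $T$ in $F$ gives a {\em fixed section} $\alpha: B\to X$.
Each toric prime divisor of $F$ gives a divisor in $X$, which is again a toric
fibration over $B$.

We call a Hermitian line bundle on $X$ {\em invariant} if its curvature,
restricted to each fiber of $X(\C)\to B(\C)$, is preserved by the maximal
compact subgroup of $T(\C)$. Every ample line bundle on $X$ has invariant
arithmetically ample metrics. To get one, average a positive metric over the
compact torus and multiply it by a small constant.

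{\bf 1.3. Main results.} By a {\em standard cone} on $B$ we mean a set
$\K\subset \CH^1(B)$ of standard classes which is closed under addition and
under multiplication by positive real numbers.

{\tt Theorem 1.} {\em Let $B$ be numerically finite, $\K$ a standard cone on
$B$, and $X\to B$ a toric fibration. Let $\bar L$ be an invariant Hermitian line
bundle of positive curvature on $X$ such that
\[ \alpha^*\ch(\bar L)\in \K \ \ \text{for every fixed section}\ \alpha .\]
Then $\ch(\bar L)$ is standard. Moreover, $X$ is numerically finite, and
$\CH^*(B)=N^*(B)$ implies $\CH^*(X)=N^*(X)$.}

Arithmetic ampleness is preserved by restriction to a section. Hence:

{\tt Corollary 1.} {\em Suppose that $B$ is numerically finite, and that (i) and
(ii) hold on $B$ for all positive real linear combinations of arithmetically
ample classes. Then the Conjecture holds for every invariant arithmetically
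ample line bundle on every toric fibration over $B$.}

For bases of small dimension, the hypotheses of Theorem 1 can be verified.

{\tt Corollary 2.} {\em Let $X$ be a toric fibration over any arithmetic variety
of absolute dimension at most $3$, and $\bar L$ an invariant arithmetically
ample line bundle on $X$. Then $\ell=\ch(\bar L)$ is standard. In particular,
for every $p\leq d/2$ and every primitive $x\in \CH^p(X)$,
\[ (-1)^p\, \dg (\ell^{d-2p}x^2)\geq 0,\]
with equality only if $x$ is numerically trivial.}

{\tt Corollary 3.} {\em On a toric fibration over an arithmetic surface, the
Conjecture holds for all invariant arithmetically ample line bundles. In
particular, it holds there in the original form of Gillet and Soul\'e.}

The method also applies to projective bundles which do not split. Let
$\bar E$ be a Hermitian vector bundle on $B$, and $\PP(E)$ the bundle of its
rank one quotients. Equip $\OO(1)$ with the quotient metric.

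{\tt Theorem 2.} {\em Let $B$ and $\K$ be as in Theorem 1. Suppose that $\OO(1)$
has positive curvature, and that $E$ has a complete flag of subbundles
$0=E_0\subset E_1\subset \dots \subset E_r=E$ such that
$\ch(E_i/E_{i-1})\in \K$ for the induced metrics. Then $\ch(\OO(1))$ is standard
on $\PP(E)$.}

{\bf 1.4. Remarks.}

We do not prove the Conjecture for non-invariant metrics on toric fibrations,
and for $\dim B\geq 4$ the results depend on the hypotheses about $B$. On the
other hand, the metric is never rescaled. Also, the varieties in Corollaries 2
and 3 need not be cellular: they may have bad reduction, and homologically
trivial cycles of non-zero height.

The proof is a deformation argument of the kind used by McMullen \cite{McMullen}
for simple polytopes and by de Cataldo and Migliorini \cite{dCM} for semismall
maps. In such arguments, hard Lefschetz is deduced from the index inequality on
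divisors which represent the polarization. In our situation, toric divisors
represent the polarization only up to a class $\pi^*b$ from the base, and we
assume nothing about divisors in $B$. We therefore deform the polarization in
the direction of $\pi^*b$ itself. The missing inequality then appears as the
sign of a one-sided derivative.

In Section 2 we recall K\"unnemann's reduction to finite dimensions. The
deformation starts where the fibers are very small. There the K\"ahler metric
collapses, and the contribution of Green forms has to be controlled; this is
done in Section 3. The deformation is carried out in Section 4, where Theorems
1 and 2 are proved. Corollaries 2 and 3 are derived in Section 5.

\section{Harmonics}

{\bf 2.1. Arithmetic intersections.} We use the following facts from
\cite{GS_intersection} and \cite[Section 2.3]{BGS}. The map $a$ vanishes on
$\operatorname{Im}\partial+\operatorname{Im}\bar\partial$, and its image is the
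kernel of the surjection $\CH^*(X)\to CH^*(X)$. Furthermore,
\[ a(\eta)\,x=a(\eta\w\omega(x)),\ \ \ \omega(a(\eta))=dd^c\eta,\ \ \
\dg a(\eta)=\frac12\int_{X(\C)}\eta .\]
Let $\delta\in\CH^1(X)$ be represented by a divisor $\sum a_jD_j$ and a Green
function $g$, where the $D_j$ are arithmetic varieties. Then for
$y\in \CH^{d-1}(X)$,
\begin{equation}\label{divisor}
\dg(\delta y)=\sum_j a_j\,\dg (y|_{D_j})+\frac12\int_{X(\C)} g\ \omega(y).
\end{equation}

Pairing with the classes $a(\eta)$ shows that a numerically trivial class $x$ is
flat. Its restriction to an arithmetic variety $D\subset X$ is numerically
trivial too. Indeed, since $x$ is flat, $\dg(x|_D\cdot z)$ is the height of the
cycle underlying $z$ with respect to $x$. It equals $\dg(xz')$ for any lift $z'$
of this cycle to $\CH^*(X)$. By the projection formula, pull-back along a smooth
projective morphism also preserves numerical triviality. So all these operations
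are defined on $N^*$.

{\bf 2.2. Harmonic classes.} Let $\ell\in\CH^1(X)$ have K\"ahler curvature
$\omega$. Let $\HH\subset A^*(X)$ be the space of harmonic forms, and
$\HH^{\perp}$ its orthogonal complement. A closed form $\phi$ can be written as
\[ \phi=\phi_{\rm harm}+dd^c\eta_{\phi},\ \ \ \eta_{\phi}\in\HH^{\perp},\]
where $\eta_{\phi}$ is unique modulo
$\operatorname{Im}\partial+\operatorname{Im}\bar\partial$. Denote by
$N^*(X,\omega)\subset N^*(X)$ the space of classes with harmonic curvature, and
put $\pr(x):=x-a(\eta_{\omega(x)})$. This is the first projection in the
decomposition
\[ N^*(X)=N^*(X,\omega)\oplus a(\HH^{\perp}).\]
The two summands are orthogonal, and both are preserved by multiplication by
$\ell$. The curvature map identifies the second one with the space of exact
forms in $A^*(X)$.

{\tt Theorem} (K\"unnemann \cite{Kunnemann}). {\em Multiplication by $\ell$ on
$a(\HH^{\perp})$ has the properties (i) and (ii).}

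Suppose that $X$ is numerically finite. The space $N^p(X,\omega)$ is an
extension of the space of cohomology classes of cycles by the space of flat
classes. So its dimension $n_p$ is finite and does not depend on $\omega$. The
pairing between $N^p(X,\omega)$ and $N^{d-p}(X,\omega)$ is perfect. For
$2p\leq d$, consider on $N^p(X,\omega)$ the form
\[ Q^p(x,y):=\dg(\ell^{d-2p}xy).\]
Its radical is the kernel of $\ell^{d-2p}$. If $Q^{p-1}$ is non-degenerate, then
$\ell$ embeds $N^{p-1}(X,\omega)$ isometrically into $N^p(X,\omega)$, and the
orthogonal complement of the image is the space of primitive classes. Together
with K\"unnemann's theorem, this gives:

{\tt Proposition 1.} {\em The class $\ell$ is standard if and only if for each
$p\leq d/2$ the form $Q^p$ is non-degenerate and has the signature
$\sum_{j\leq p}(-1)^j(n_j-n_{j-1})$.}

{\bf 2.3. The Green pairing.} For closed forms $\phi\in A^p(X)$ and
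$\psi\in A^{d-p}(X)$, put
\[ G(\phi,\psi):=\frac12\int \eta_{\phi}\w\psi=
\frac12\int \eta_{\phi}\w dd^c\eta_{\psi}.\]
This pairing is symmetric, and multiplication by $\omega$ is self-adjoint with
respect to it. It measures the effect of the projection on intersection numbers:
\begin{equation}\label{projection}
\dg(\pr(x)\pr(y))=\dg(xy)-G(\omega(x),\omega(y)).
\end{equation}
Integrating by parts, we find
$G(\phi,dd^c\xi)=\frac12\int(\phi-\phi_{\rm harm})\w\xi$. Hence
\begin{equation}\label{estimate}
|G(\phi,dd^c\xi)|\leq \|\phi\|_{L^2}\,\|\xi\|_{L^2}.
\end{equation}
This estimate involves no eigenvalue of the Laplacian, and so it can be used
when the metric degenerates.

\section{Asymptotics}

{\bf 3.1. Small fibers.} Let $\pi: X\to B$ be a smooth projective morphism of
arithmetic varieties, with connected geometric fibers of dimension $f$. We call
it a {\em Leray--Hirsch fibration} if there are classes $v_i\in CH^{k_i}(X)$
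which generate $CH^*(X)$ as a module over $CH^*(B)$, and restrict to a basis of
the real cohomology of each complex fiber. In this case the algebra
\[ H:=CH^*(X)/CH^{>0}(B)\,CH^*(X) \]
has the basis $\{v_i\}$ and is identified with the cohomology of each complex
fiber.

{\tt Proposition 2.} {\em Let $\pi: X\to B$ be a Leray--Hirsch fibration over a
numerically finite base. Let $b\in\CH^1(B)$ be standard, and let
$\ell\in \CH^1(X)$ have K\"ahler curvature. Then $X$ is numerically finite, and
\[ \ell_{\eps}:=\pi^*b+\eps\,\ell \]
is standard for all sufficiently small $\eps>0$. If $\CH^*(B)=N^*(B)$, then
$\CH^*(X)=N^*(X)$.}

The proof occupies the rest of this section. Put $\omega_b=\omega(b)$,
$\omega_{\ell}=\omega(\ell)$, and
$\omega_{\eps}=\pi^*\omega_b+\eps\,\omega_{\ell}$. On $X$, all norms, as well as
$\HH$, $\pr$ and $G$, refer to $\omega_{\eps}$. Since
$\omega_{\eps}\geq\pi^*\omega_b$ and $\omega_{\eps}\geq\eps\,\omega_{\ell}$, we
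have the following bounds as $\eps\to 0$. A fixed form pulled back from $B$ has
the sup-norm $O(1)$. A fixed $(k,k)$-form on $X(\C)$ has the sup-norm
$O(\eps^{-k})$. Besides, the volume of $X(\C)$ is $O(\eps^f)$.

For families of closed forms depending on $\eps$, write $\phi\sim\phi'$ if
$\phi-\phi'=dd^c\xi$, where $\xi$ has the sup-norm $O(\eps)$. This relation is
preserved by multiplication by $\omega_{\eps}$. By (\ref{estimate}),
\begin{equation}\label{small}
\phi\sim\phi' \ \ \text{and}\ \ \sup|\psi|=O(1)\ \ \Longrightarrow\ \
G(\phi,\psi)-G(\phi',\psi)=O(\eps^{f+1}).
\end{equation}

{\bf 3.2. Decay of the Green pairing.} Choose lifts $\hat v_i\in\CH^{k_i}(X)$ of
the classes $v_i$, and put $\nu_i=\omega(\hat v_i)$. Let $\HH_B\subset A^*(B)$ be
the space of forms harmonic with respect to $\omega_b$. On the
finite-dimensional graded space $W:=\HH_B\otimes H$, define
\[ j_{\eps}(h\otimes v_i):=\eps^{k_i}\,\pi^*h\w\nu_i .\]
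These forms are closed and have the sup-norm $O(1)$. The operator
$\Lambda_0:=\omega_b\otimes 1+1\otimes\ell$ on $W$ has the hard Lefschetz
property with the top degree $d-1$. This follows from the classical theorem,
applied to $B(\C)$ and to a fiber.

{\tt Lemma 1.} {\em There are operators $\Lambda_{\eps}=\Lambda_0+O(\eps)$ of
degree $1$ on $W$ such that
$\omega_{\eps}\w j_{\eps}(u)\sim j_{\eps}(\Lambda_{\eps}u)$, uniformly for $u$ in
bounded subsets of $W$.}

{\em Proof.} Write
$\ell\,\hat v_i=\sum_l\pi^*c_{il}\cdot\hat v_l+a(\theta_i)$, where
$c_{il}\in\CH^{k_i+1-k_l}(B)$ and $\theta_i\in A^{k_i}(X)$. Put
$\gamma_{il}=\omega(c_{il})$. Taking curvatures, we obtain
\begin{align*}
\omega_{\eps}\w j_{\eps}(h\otimes v_i)=\ & j_{\eps}((\omega_b\w h)\otimes v_i)+
\sum_l \eps^{k_i+1-k_l}\cdot\eps^{k_l}\,\pi^*(h\w\gamma_{il})\w\nu_l \\
&+\eps\ dd^c\left(\eps^{k_i}\,\pi^*h\w\theta_i\right).
\end{align*}
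The last term is $\sim 0$. When $k_l=k_i+1$, the $\gamma_{il}$ are constants,
namely the matrix entries of $\ell$ acting on $H$. These terms and the first one
add up to $j_{\eps}(\Lambda_0(h\otimes v_i))$. Each remaining term carries a
positive power $\eps^{k_i+1-k_l}$. In such a term, write
$h\w\gamma_{il}=h'+dd^c\xi'$ on $B$, with $h'$ harmonic. Then $h'$ contributes
$O(\eps)$ to $\Lambda_{\eps}$, and the contribution of $\xi'$ is $\sim 0$.

{\tt Lemma 2.} {\em For $u,u'\in W^p$ and $m=d-2p\geq 0$,}
\[ G\left(j_{\eps}(u),\ \omega_{\eps}^m\w j_{\eps}(u')\right)=O(\eps^{f+1}).\]

{\em Proof.} For small $\eps$, the operator $\Lambda_{\eps}$ has the hard
Lefschetz property, and the corresponding Lefschetz decomposition of $W$ is
continuous at $\eps=0$. Thus $u$ and $u'$ are sums of vectors
$\Lambda_{\eps}^kw$, where each $w$ is bounded as $\eps\to0$, has some degree
$q\leq (d-1)/2$, and satisfies $\Lambda_{\eps}^{d-2q}w=0$. By Lemma 1,
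(\ref{small}), and the self-adjointness of $\omega_{\eps}$, it suffices to
estimate
\[ G\left(j_{\eps}(w),\ \omega_{\eps}^{d-q-q'}\w j_{\eps}(w')\right) \]
for two such vectors of degrees $q$ and $q'$. By symmetry we may assume that
$q\leq q'$. Then $d-q-q'\geq d-2q'$, so that
\[ \omega_{\eps}^{d-q-q'}\w j_{\eps}(w')\sim
j_{\eps}(\Lambda_{\eps}^{d-q-q'}w')=0,\]
and (\ref{small}) applies once more.

{\bf 3.3. The limit of the intersection forms.} Consider the finite-dimensional
graded space $V:=N^*(B,\omega_b)\otimes H$, with the tensor product pairing and
the operator $b\otimes1+1\otimes\ell$. Both factors satisfy (i) and (ii): the
first because $b$ is standard, and the second by the classical Hodge--Riemann
relations. By the Clebsch--Gordan rule for $sl_2$, so does $V$. Therefore the
corresponding forms $Q^p_V$ on $V^p$ are non-degenerate and have the signatures
$\sum_{j\leq p}(-1)^j(\dim V^j-\dim V^{j-1})$. Define
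\[ \iota_{\eps}: V\to N^*(X),\ \ \
\iota_{\eps}(x\otimes v_i):=\eps^{k_i}\,\pi^*x\cdot\hat v_i .\]
The curvature of this class is $j_{\eps}(\omega(x)\otimes v_i)$.

We claim that every class in $\CH^*(X)$ can be written as
\begin{equation}\label{span}
\sum_i\pi^*x_i\cdot\hat v_i+a(\eta),\ \ \text{where}\ \omega(x_i)\in\HH_B\
\text{and}\ \eta\in\HH^{\perp}.
\end{equation}
Without the two conditions, such an expression exists because the $v_i$ generate
$CH^*(X)$. Changing $\eta$, we make the curvatures of the $x_i$ harmonic. By the
Leray--Hirsch theorem and the $dd^c$-lemma, the harmonic part of $\eta$ differs
by a $dd^c$-exact form from some $\sum\pi^*h_i\w\nu_i$ with $h_i\in\HH_B$. It can
therefore be absorbed by replacing $x_i$ with $x_i+a(h_i)$. This proves the
claim. It follows that $\pr\circ\,\iota_{\eps}$ maps $V$ onto
$N^*(X,\omega_{\eps})$. In particular, $X$ is numerically finite.

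Now take $x,y\in V^p$, and let $m=d-2p\geq0$. The number
$\dg(\ell_{\eps}^m\,\iota_{\eps}(x)\,\iota_{\eps}(y))$ is a sum of terms
\[ \eps^k\,\dg(\pi^*z\cdot \mu)=\eps^k\,\dg(z\cdot\pi_*\mu),\]
where $z\in N^*(B)$, and $\mu$ is a monomial of degree $k$ in $\ell$ and the
$\hat v_i$. For $k<f$ we have $\pi_*\mu=0$. For $k=f$, $\pi_*\mu$ is the integral
of $\mu$ over a fiber. Hence the sum is $\eps^fQ_V^p(x,y)+O(\eps^{f+1})$. Since
$\pr$ commutes with $\ell_{\eps}$, formula (\ref{projection}) and Lemma 2 give
\[ \eps^{-f}\,Q^p\left(\pr\iota_{\eps}(x),\ \pr\iota_{\eps}(y)\right)=
Q^p_V(x,y)+O(\eps).\]

So for small $\eps$, the map $\pr\circ\,\iota_{\eps}$ is injective in the degrees
$p\leq d/2$. Being surjective, it is bijective in these degrees, and then in all
degrees by duality. Moreover, $Q^p$ is non-degenerate and has the same signature
as $Q_V^p$. By Proposition 1, $\ell_{\eps}$ is standard.

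Finally, suppose that $\CH^*(B)=N^*(B)$, and that the class (\ref{span}) is
numerically trivial. Then all $x_i=0$, because $\pr\circ\,\iota_{\eps}$ is
injective. The remaining class $a(\eta)$ is flat, and $\eta\in\HH^{\perp}$, so
that $a(\eta)=0$. This completes the proof of Proposition 2.

\section{Deformation}

{\bf 4.1. The inductive step.}

{\tt Theorem 3.} {\em Let $\pi: X\to B$, $b$ and $\ell$ be as in Proposition 2.
Suppose that $\delta:=\ell-\pi^*b$ is represented by a divisor $\sum a_jD_j$ and
a Green function $g$, where:

(a) the $D_j$ are arithmetic varieties, and $a_j>0$;

(b) $g\geq0$, and $g>0$ on a dense open subset of $X(\C)$;

(c) for all $s\geq0$, the restriction of $\ell+s\,\pi^*b$ to each $D_j$ is
standard.

\noindent Then $\ell+s\,\pi^*b$ is standard on $X$ for all $s\geq0$.}

{\em Proof.} Put
\[ \lambda_s:=\ell+s\,\pi^*b=\delta+(1+s)\,\pi^*b .\]
Its curvature $\Omega_s$ is a K\"ahler form for $s\geq0$. By Proposition 2, $X$
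is numerically finite, and $\lambda_s$ is standard for large $s$.

Let $\pr_s$ be the projection defined by $\Omega_s$. It maps $N^p(X,\Omega_0)$
isomorphically onto $N^p(X,\Omega_s)$, because it fixes the flat classes and does
not change the cohomology class of the curvature. Green's operators depend
smoothly on $s$, since the dimension of the space of harmonic forms is constant.
Thus the spaces $N^p(X,\Omega_s)$ form a smooth vector bundle over $[0,\infty)$,
with a smooth family of forms $Q^p_s$. By Proposition 1, it suffices to show that
these forms never degenerate.

We argue by induction on $p$. There is nothing to prove when $2p=d$, so let
$m:=d-2p\geq1$. By the induction hypothesis and 2.2, the primitive classes form a
smooth subbundle $P_s$. It contains the radical of $Q_s^p$. Suppose that $Q^p_s$
degenerates for some $s$, and let $s_0\geq0$ be the largest such value. For
$s>s_0$, the form $(-1)^pQ^p_s$ is non-degenerate on $P_s$. It is positive
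definite there, since it is so for large $s$.

Write $\lambda=\lambda_{s_0}$ and $\Omega=\Omega_{s_0}$. Choose $x\neq0$ in the
radical of $Q^p_{s_0}$. Then $\lambda^mx=0$ in $N^*(X)$. Put
\[ \phi:=\omega(x),\ \ \ y:=(-1)^p\lambda^{m-1}x^2 .\]
By (\ref{divisor}),
\[ (\ast)\ \ \ 0=\dg(\lambda y)=(1+s_0)\,\dg(\pi^*b\cdot y)+
\sum_ja_j\,\dg(y|_{D_j})+\frac12\int g\ \omega(y).\]
We show that each term on the right is non-negative.

{\em The base term.} Extend $x$ to a smooth section $x_s$ of $P_s$. The function
$(-1)^p\,\dg(\lambda_s^mx_s^2)$ vanishes at $s_0$ and is non-negative to the
right of $s_0$. So its right derivative at $s_0$ is non-negative. This derivative
is
\[ m\,\dg(\pi^*b\cdot y)+2(-1)^p\,\dg(\lambda^mx\cdot\dot x_{s_0}),\]
and the second summand vanishes because $\lambda^mx=0$. Hence
$\dg(\pi^*b\cdot y)\geq0$.

{\em The divisor terms.} The variety $D_j$ has dimension $d-1\geq 2p$, and
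$m=(d-1)-2p+1$. So the equality $\lambda^mx=0$ shows that $x|_{D_j}$ is primitive
in $N^p(D_j)$. By (c), $\dg(y|_{D_j})\geq0$, with equality only if $x|_{D_j}=0$
in $N^p(D_j)$.

{\em The archimedean term.} Taking the curvature of $\lambda^mx=0$, we get
$\Omega^m\w\phi=0$. Since $X(\C)$ has dimension $d-1$, the real $(p,p)$-form
$\phi$ is primitive at every point. By the pointwise Hodge--Riemann relations,
\[ \omega(y)=(-1)^p\,\Omega^{m-1}\w\phi^2 \]
is a positive multiple of $|\phi|^2\,\Omega^{d-1}$. By (b), the integral is
non-negative, and vanishes only if $\phi=0$.

Thus all terms in $(\ast)$ vanish. So $x$ is flat, and its restrictions to the
$D_j$ are numerically trivial. Formula (\ref{divisor}) now shows that
$\dg(\delta xz)=0$ for all $z$, i.e. $\delta x=0$ in $N^*(X)$. Consequently, for
every $s\geq 0$,
\[ \lambda_s^m\,x=(1+s)^m(\pi^*b)^m\,x=
\left(\frac{1+s}{1+s_0}\right)^m\lambda^mx=0 .\]
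For large $s$ the class $\lambda_s$ is standard, and hence $x=0$. This
contradiction proves the theorem.

{\bf 4.2. Proof of Theorem 1.} A smooth projective toric scheme has a filtration
by closed $T$-stable subschemes whose successive differences are affine spaces
with linear $T$-action. The closures of these cells are smooth toric subschemes,
and their classes form a basis of the cohomology \cite[Section 5.2]{Fulton}. The
associated filtration of $X$ has vector bundles over $B$ as its differences, and
their closures are smooth over $B$. By the localization sequence, the classes of
these closures generate $CH^*(X)$ over $CH^*(B)$. So $\pi$ is a Leray--Hirsch
fibration, and the last sentence of Theorem 1 follows from Proposition 2.

We prove by induction on $f$ that
\[ \ell=\ch(\bar L)+\pi^*c \ \ \text{is standard for every}\
c\in\K\cup\{0\}.\]
For $f=0$ we have $X=B$ and $\ell\in\K$. For $f>0$, choose a fixed section
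$\alpha$, and put $b:=\alpha^*\ell\in\K$. Then
\[ \ell-\pi^*b=\ch(\bar M),\ \ \text{where}\ \
\bar M:=\bar L\otimes\pi^*\alpha^*\bar L^{-1}.\]

The affine toric chart at the fixed point gives an open subscheme $U\subset X$.
It is a vector bundle over $B$ with the zero section $\alpha$, and its complement
is a union of toric divisors $D_j$. Since $B$ is regular, $\Pic U=\Pic B$. So $M$
has a nowhere vanishing section $\sigma$ over $U$ with $\alpha^*\sigma=1$. The
class $\ch(\bar M)$ is represented by $\operatorname{div}\sigma=\sum a_jD_j$ and
$g=-\log\|\sigma\|^2$.

Restrict $g$ to a complex fiber. On the chart $\C^f$ it is strictly
plurisubharmonic, and $g(0)=0$. Let $t$ be an element of the compact torus. Since
$t$ preserves each $D_j$, the difference $t^*g-g$ extends to a smooth function on
the whole fiber. This function is pluriharmonic, because $\bar L$ is invariant.
Hence it is constant, and its value at the origin is $0$. So $g$ is invariant,
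and the mean value inequality gives
\[ g(z)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}z)\,d\theta>g(0)=0\ \ \
\text{for}\ 0\neq z\in\C^f .\]
This proves (b). It also shows that $\|\sigma\|\leq1$, so that $\sigma$ has no
poles. Discarding the $D_j$ with $a_j=0$, we obtain (a).

Each $D_j$ is a toric fibration of relative dimension $f-1$, whose fixed sections
are among those of $X$. The restriction of $\bar L$ to $D_j$ is invariant and has
positive curvature. The restriction of $\ell+s\,\pi^*b$ is
$\ch(\bar L|_{D_j})+\pi^*(c+sb)$, and $c+sb\in\K\cup\{0\}$. Thus (c) holds by the
induction hypothesis, and $\ell$ is standard by Theorem 3.

{\bf 4.3. Proof of Theorem 2.} A projective bundle is a Leray--Hirsch fibration.
We prove by induction on $r$ that $\ell=\ch(\OO(1))+\pi^*c$ is standard for all
$c\in\K\cup\{0\}$. The case $r=1$ is the hypothesis. For $r>1$, put
$b=\ch(E_1)+c\in\K$. The composition
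\[ \pi^*E_1\to\pi^*E\to\OO(1) \]
is a section $\sigma$ of $\OO(1)\otimes\pi^*E_1^{-1}$. Its norm is at most $1$,
and equals $1$ at only one point of each complex fiber. Its divisor is
$\PP(E/E_1)$, and $E/E_1$ with the quotient metric satisfies the hypotheses of
Theorem 2. So Theorem 3 applies.

\section{Bases}

{\bf 5.1. Finiteness.} In this section, $B$ is an arithmetic variety of dimension
$e\leq3$. The group $\Pic B$ is finitely generated, by the theorems of
Mordell--Weil and N\'eron--Severi (see \cite[Chapter 2, \S 7]{Lang}). Hence, for
any K\"ahler form $\omega$, the spaces $N^0(B,\omega)$ and $N^1(B,\omega)$ are
finite-dimensional. Each $N^p(B,\omega)$ embeds into the dual of
$N^{e-p}(B,\omega)$, and one of the numbers $p$ and $e-p$ is at most $1$. Thus
$B$ is numerically finite.

{\bf 5.2. The ample cone.} By Zhang's arithmetic Nakai--Moishezon theorem
\cite{Zhang_positive}, a high power of an arithmetically ample line bundle is
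generated by sections of sup-norm less than $1$. Consequently, tensor products of
arithmetically ample line bundles are arithmetically ample, and their mixed
intersection numbers are positive. We also need the index theorem in codimension
one.

{\tt Theorem} (Faltings \cite{Faltings}, Hriljac \cite{Hriljac}, Moriwaki
\cite{Moriwaki}). {\em Let $h$ be the class of an arithmetically ample line
bundle on an arithmetic variety $B$ of dimension $e\geq2$. Then the form
$q_h(x,y)=\dg(h^{e-2}xy)$ on $N^1(B)$ is negative definite on the orthogonal
complement of $h$.}

It follows that $q_h$ is negative definite on the orthogonal complement of any
class of positive square.

{\tt Proposition 3.} {\em For $e\leq3$, the linear combinations $b=\sum t_ih_i$
of arithmetically ample classes with real coefficients $t_i>0$ form a standard
cone.}

{\em Proof.} The curvature of $b$ is a K\"ahler form, and $\dg(b^e)>0$. This
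settles $p=0$. By 2.2 and 5.1, it remains to check for $e=2,3$ that $q_b$ is
negative definite on the orthogonal complement of $b$. For $e=2$ the form does
not depend on $b$, and $b$ has positive square.

Let $e=3$, so that $q_b=\sum t_iq_{h_i}$. For rational $t_i$, the theorem applies
to a multiple of $b$. For real $t_i$, passing to the limit shows that $q_b$ is
negative semi-definite on the orthogonal complement of $b$. Suppose that $x$ lies
in this complement and $q_b(x,x)=0$. Then $x$ is in the radical of $q_b$, and so
\[ q_{h_i}(x,b)=\dg(h_i\,b\,x)=q_b(x,h_i)=0 .\]
Since $q_{h_i}(b,b)>0$, a non-zero $x$ would satisfy $q_{h_i}(x,x)<0$ for all
$i$, contrary to $q_b(x,x)=0$. Thus $x=0$.

{\bf 5.3. Completing the proof of Corollaries 2 and 3.} If $\bar L$ is
arithmetically ample on $X$, its restrictions to the fixed sections lie in the
cone of Proposition 3. So Corollary 2 follows from 5.1 and Theorem 1. On an
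arithmetic surface, the conjecture of Gillet and Soul\'e is known
\cite{GS_standard}, and in particular $\CH^*(B)=N^*(B)$. By Theorem 1 the same
equality holds on $X$, and Corollary 3 follows from Corollary 2.

\newpage

\end{document}
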